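\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=27truemm,bottom=21truemm,left=26truemm,right=26truemm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bd}{{\bf d}}
\newcommand{\be}{{\bf e}}
\newcommand{\mm}{{\bf m}}
\newcommand{\nn}{{\bf n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Conv}{Conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theor1}{Theorem 1}
\newtheorem*{theor2}{Theorem 2}
\newtheorem*{coro4}{Corollary 4}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
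\newtheorem{ex}[thm]{Example}
\newtheorem*{exam3}{Example 3}
\numberwithin{equation}{section}

\title[Minkowski additivity of polyhedral realizations]{Minkowski additivity of polyhedral realizations and toric degenerations of Bott-Samelson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The Nakashima-Zelevinsky polyhedral realization attaches a convex body to every nef line bundle on a Bott-Samelson variety. For every symmetrizable Kac-Moody algebra, we classify the words, reduced or not, for which these bodies are additive under the Minkowski sum. They are the words avoiding one pattern along each edge of the Dynkin diagram. For such words, the bodies are lattice polytopes with the integer decomposition property and quadratic toric ideals, and they are produced from a point by explicit convex-geometric Demazure operators. As applications, we prove the additivity of polyhedral realizations of highest weight crystals for all adapted sequences, and we obtain toric degenerations to which all nef line bundles extend.
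\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gelfand-Zetlin polytopes have a property which goes beyond counting: the lattice points for a weight $\lambda+\mu$ are exactly the sums of the lattice points for $\lambda$ and for $\mu$. Because of this property, one toric degeneration of the flag variety serves all line bundles at once. Crystal bases give analogues of these polytopes in every type, namely string polytopes and the polyhedral realizations of Nakashima and Zelevinsky \cite{Nak, NZ}. Fujita and Naito \cite{FN} identified the latter with Newton-Okounkov bodies. Both families depend on a word, and their behavior depends on it strongly; for instance, string polytopes need not be additive or integral \cite{AB, Ste}. In finite type, Fujita \cite{Fuj} showed that Nakashima-Zelevinsky polytopes are integral, additive, and given by Kiritchenko's operators \cite{Kir1}, provided that they are parapolytopes. He verified this hypothesis for particular words of classical type and of type $G_2$. In this paper, we work with all words in all symmetrizable Kac-Moody types, and determine exactly when additivity holds on the Bott-Samelson variety.

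Let us describe the setting. Let $\mathfrak{g}$ be the Kac-Moody algebra of a symmetrizable generalized Cartan matrix $(c_{i,j})_{i,j\in I}$, and let $\bi=(i_1,\ldots,i_N)\in I^N$ be any word. The Bott-Samelson variety $Z_\bi$ carries nef line bundles $\cL_\mm$, $\mm\in\Z_{\ge0}^N$. In the standard chart, their sections are polynomials in $t_1,\ldots,t_N$. We denote by $S_\bi(\mm)\subset\Z^N$ the set of exponents of their highest terms, and by $\Delta_\bi(\mm)\subset\R^N$ the corresponding Newton-Okounkov body; see Section 3. If $\bi$ is reduced and $\cL_\mm$ is pulled back from the Schubert variety, these are the polyhedral realization of a Demazure crystal and the Nakashima-Zelevinsky polytope.

For $i,j\in I$ with $c_{i,j}<0$, the \emph{$\{i,j\}$-subword} of $\bi$ is obtained by deleting all the other letters. We call $\bi$ \emph{admissible} if, for all such $i$ and $j$, this subword has no consecutive entries of the form
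\[
i,\ \underbrace{j,\ldots,j}_{\ge1},\ i,\ i.
\]
In Section 2, we introduce operators $D_k^\mm$ which, unlike those of Kiritchenko, are defined on all convex polytopes. Our main results are as follows.

\begin{theor1}[{Theorem \ref{t:classification}}]
For a word $\bi\in I^N$, the following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] The word $\bi$ is admissible.
\item[{\rm (b)}] $S_\bi(\mm+\nn)=S_\bi(\mm)+S_\bi(\nn)$ for all $\mm,\nn\in\Z_{\ge0}^N$.
\item[{\rm (c)}] $\Delta_\bi(\mm+\nn)=\Delta_\bi(\mm)+\Delta_\bi(\nn)$ for all $\mm,\nn\in\Z_{\ge0}^N$.
\end{enumerate}
\end{theor1}

In particular, additivity depends only on the graph underlying the Dynkin diagram, and not on the sizes of the Cartan entries.

\begin{theor2}[{Theorem \ref{t:structure}}]
Let $\bi$ be admissible and $\mm\in\Z_{\ge0}^N$. Then $\Delta_\bi(\mm)$ is a lattice polytope, its set of lattice points is $S_\bi(\mm)$, and
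\[
\Delta_\bi(\mm)=D_1^\mm\cdots D_N^\mm(\{0\}).
\]
\end{theor2}

\begin{exam3}
A word is admissible if all its $\{i,j\}$-subwords alternate. This covers
\begin{enumerate}
\item[(i)] the words of types $A_n,B_n,C_n,D_n,G_2$ in \cite[Example 3]{Fuj};
\item[(ii)] the bipartite reduced word for the longest element in every finite type, including $F_4,E_6,E_7,E_8$;
\item[(iii)] all powers of any Coxeter word in every symmetrizable Kac-Moody type.
\end{enumerate}
In type $A_3$, the word $(1,2,3,2)$ is admissible although it does not alternate, and its polytopes need not be parapolytopes (Example \ref{e:small}). The word $(2,1,2,3,2,1)$ is not admissible.
\end{exam3}

Infinite sequences whose $\{i,j\}$-subsequences alternate are called \emph{adapted} by Kanakubo and Nakashima \cite{KN}. We write $\Psi_\bj(\cB(\lambda))$ for the polyhedral realization of the highest weight crystal $\cB(\lambda)$ with respect to an infinite sequence $\bj$.

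\begin{coro4}[{Theorems \ref{t:crystal} and \ref{t:degeneration}}]
Let $\mathfrak{g}$ be a symmetrizable Kac-Moody algebra.
\begin{enumerate}
\item[{\rm (1)}] If $\bj$ is adapted, then $\Psi_\bj(\cB(\lambda+\mu))=\Psi_\bj(\cB(\lambda))+\Psi_\bj(\cB(\mu))$ for all dominant integral weights $\lambda,\mu$.
\item[{\rm (2)}] If $\bi$ is admissible, then $Z_\bi$ degenerates, inside its natural product of projective spaces, to a projectively normal toric variety whose ideal is generated by quadrics.
\end{enumerate}
\end{coro4}

The closest earlier result besides \cite{Fuj} is due to Gibson \cite{Gib}. In finite simply-laced type, he proved a Demazure-type character formula for the product monomial crystal of \cite{KTWWY}, which is shown to be a crystal by means of quiver varieties. Once monomials are written in our coordinates, his formula amounts to the additivity of the corresponding crystals for bipartite words in these types. We should also point out the origin of our tools. The linear forms $y_k$ below are, up to sign and a constant term, the forms $\beta_k$ of \cite{NZ}; for Coxeter words they are the exponents in the monomial realization \cite{Kas4}. The operator $D_k^\mm$ is modeled on the $\mathfrak{sl}_2$-step of the Frenkel-Mukhin algorithm \cite{FM}. The rank two inequalities in Lemma \ref{l:rank two} appear in \cite{Nak, NZ} and define lecture hall partitions \cite{BE}; see also \cite{CCFL}. Our proof reduces an arbitrary admissible word to this rank two computation. For other valuations on Bott-Samelson varieties, polytopes were computed in \cite{HY} under conditions on $\mm$, and additivity was proved in \cite{Kir2} for a particular word of type $A$.

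The necessity of admissibility in Theorem 1 concerns all the bundles $\cL_\mm$. For the smaller family pulled back from the Schubert variety, we prove only that admissibility is sufficient.

The plan of the paper is the following. Section 2 introduces the operators $D_k^\mm$. Section 3 collects the facts that we need on Bott-Samelson varieties and polyhedral realizations. Theorems 1 and 2 are proved in Section 4. Section 5 treats highest weight crystals, and Section 6 treats quadratic relations and toric degenerations.

\section{Convex-geometric Demazure operators}

We fix a word $\bi=(i_1,\ldots,i_N)\in I^N$, and denote the standard basis of $\Z^N$ by $\be_1,\ldots,\be_N$. For $J\subset I$, an index $k$ with $i_k\in J$ is called a \emph{$J$-position}; we write $i$ in place of $\{i\}$. Let $k^+$ be the first $i_k$-position after $k$, with $k^+\coloneqq N+1$ if there is none. Let $k^-$ be the last $i_k$-position before $k$, with $k^-\coloneqq0$ if there is none. We put $a_{N+1}\coloneqq0$, and define linear functions of $(\mm,\ba)\in\R^N\times\R^N$ by
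\begin{align*}
y_k(\mm,\ba)&\coloneqq m_k-a_k-a_{k^+}-\sum_{k<l<k^+}c_{i_k,i_l}a_l,\\
x_k(\mm,\ba)&\coloneqq
\begin{cases}
y_{k^-}(\mm,\ba)&\text{if }k^-\ge1,\\
-a_k-\sum_{l<k}c_{i_k,i_l}a_l&\text{if }k^-=0.
\end{cases}
\end{align*}
Adding $\be_k$ to $\ba$ decreases each of $x_k$ and $y_k$ by $1$. The function $y_k$ involves only coordinates with index at least $k$.

\begin{defi}
For $\mm\in\Z_{\ge0}^N$ and $Q\subset\R^N$, we set
\[
D_k^\mm(Q)\coloneqq\Big\{\bb+\sum_{l\ge k;\ i_l=i_k}s_l\be_l\ \Big|\ \bb\in Q,\ 0\le s_l\le y_l(\mm,\bb)\Big\}.
\]
For $Q\subset\Z^N$, we define $D_{k,\Z}^\mm(Q)$ by the same formula with $s_l\in\Z$. We put
\[
P_\bi(\mm)\coloneqq D_{1,\Z}^\mm\cdots D_{N,\Z}^\mm(\{0\})\subset\Z_{\ge0}^N.
\]
\end{defi}

Thus $D_k^\mm$ attaches a box to each point of $Q$ at which the relevant functions $y_l$ are nonnegative. If $Q$ is a rational convex polytope, then so is $D_k^\mm(Q)$, because it is a linear image of the polytope of pairs $(\bb,(s_l))$.

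Throughout the paper, $\bi'\coloneqq(i_2,\ldots,i_N)$ and $\mm'\coloneqq(m_2,\ldots,m_N)$. We keep the numbering $2,\ldots,N$ for the positions of $\bi'$, and regard $P_{\bi'}(\mm')$ as a subset of $\{a_1=0\}$. Then
\begin{equation}\label{eq:recursion}
P_\bi(\mm)=D_{1,\Z}^\mm(P_{\bi'}(\mm')).
\end{equation}

\begin{ex}\label{e:small}
Take $\bi=(1,2,3,2)$ in type $A_3$. Then $D_1^\mm\cdots D_4^\mm(\{0\})$ is given by
\[
0\le a_4\le m_4,\quad 0\le a_3\le m_3+a_4,\quad 0\le a_2\le m_2+\min\{a_3,m_3\},\quad 0\le a_1\le m_1+a_2+a_4.
\]
For $\mm=(0,0,1,1)$, the slice $a_1=a_3=1$ is a triangle. Hence this polytope is not a parapolytope in the sense of \cite{Kir1}, where such slices are required to be boxes.
\end{ex}

\begin{defi}
A letter $i\in I$ is \emph{tame} in $\bi$ if there is no $j$ with $c_{i,j}<0$ for which the $\{i,j\}$-subword has consecutive entries $j,i,i$.
\end{defi}

A letter which is tame in $\bi$ is tame in $\bi'$. If $\bi$ is admissible, then so is every word $(i_k,i_{k+1},\ldots,i_l)$. Moreover, \emph{the first letter of an admissible word is tame}. Indeed, if $i=i_1$ and the entries $j,i,i$ occur consecutively, then going back to the preceding $i$ produces the forbidden pattern.

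\section{Polyhedral realizations of crystal bases}

Let $\alpha_i,h_i,\varpi_i,f_i$ and $s_i$ denote the simple roots, simple coroots, fundamental weights, negative Chevalley generators and simple reflections, with $c_{i,j}=\langle\alpha_j,h_i\rangle$. Let $P_+$ be the set of dominant integral weights, and $V(\lambda)$ the irreducible module with highest weight vector $v_\lambda$. We refer to \cite{Kum} for the Kac-Moody group, its Borel subgroup $B$, and its minimal parabolic subgroups $P_i$.

The \emph{Bott-Samelson variety} $Z_\bi\coloneqq(P_{i_1}\times\cdots\times P_{i_N})/B^N$ is smooth and projective of dimension $N$. Let $\cL_k$ be the pullback of $\mathcal{O}(1)$ under
\[
Z_\bi\to\mathbb{P}(V(\varpi_{i_k})),\quad[p_1,\ldots,p_N]\mapsto[p_1\cdots p_kv_{\varpi_{i_k}}],
\]
and set $\cL_\mm\coloneqq\bigotimes_k\cL_k^{\otimes m_k}$ for $\mm\in\Z_{\ge0}^N$ (cf.\ \cite{LLM, LT}). The product of these $N$ maps is injective, since the $k$-th one determines $p_kB$ once $p_1,\ldots,p_{k-1}$ are chosen. Hence $\cL_\mm$ is ample when all $m_k$ are positive.

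The elements $u_k\coloneqq\exp(t_kf_{i_k})$ give an open chart $\C^N\subset Z_\bi$, on which we trivialize $\cL_k$ by the vector $u_1\cdots u_kv_{\varpi_{i_k}}$. In this way, $H^0(Z_\bi,\cL_\mm)\subset\C[t_1,\ldots,t_N]$. For a nonzero polynomial $F$, let $\nu(F)\in\Z_{\ge0}^N$ be the exponent of its largest monomial in the lexicographic order with $t_N\succ\cdots\succ t_1$. Up to sign, this is the valuation used in \cite{Fuj, FN}.

\begin{defi}
We set
\[
S_\bi(\mm)\coloneqq\nu(H^0(Z_\bi,\cL_\mm)\setminus\{0\}),\qquad
\Delta_\bi(\mm)\coloneqq\overline{\bigcup_{n\ge1}\tfrac1nS_\bi(n\mm)}.
\]
\end{defi}

We have $0\in S_\bi(\mm)$, $|S_\bi(\mm)|=\dim H^0(Z_\bi,\cL_\mm)$, and $S_\bi(\mm)+S_\bi(\nn)\subset S_\bi(\mm+\nn)$. Define the Demazure operator on characters by $\pi_i(e^\mu)\coloneqq(e^\mu-e^{s_i\mu-\alpha_i})/(1-e^{-\alpha_i})$. We use two standard facts, the first of which comes from the fibration $Z_\bi=P_{i_1}\times_BZ_{\bi'}\to\mathbb{P}^1$.

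\begin{prop}[{see \cite[Sects.\ 8.1, 8.2]{Kum} and \cite{LLM}}]\label{p:standard}
Let $\bi$ be any word.
\begin{enumerate}
\item[{\rm (1)}] The Euler characteristic $\chi(Z_\bi,\cL_\mm)$ is the sum of the coefficients of
\[
\pi_{i_1}\big(e^{m_1\varpi_{i_1}}\pi_{i_2}\big(e^{m_2\varpi_{i_2}}\cdots\pi_{i_N}(e^{m_N\varpi_{i_N}})\cdots\big)\big).
\]
\item[{\rm (2)}] The space $H^0(Z_\bi,\cL_k^{\otimes n})$ consists of the polynomials $\xi(u_1\cdots u_kv_{n\varpi_{i_k}})$ with $\xi\in V(n\varpi_{i_k})^\ast$.
\end{enumerate}
\end{prop}

We turn to crystals, with the conventions of \cite{Fuj, Kas3}. Let $b_\infty$ be the highest element of $\cB(\infty)$. Let $\widetilde{\cB}_i=\{(a)_i\mid a\in\Z\}$ be the elementary crystal, with $\wt((a)_i)=-a\alpha_i$ and $\varepsilon_i((a)_i)=a$. Let $R_\lambda=\{r_\lambda\}$ be the crystal with $\wt(r_\lambda)=\lambda$ and $\varphi_i(r_\lambda)=0$. There are strict embeddings
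\[
\cB(\lambda)\hookrightarrow\cB(\infty)\otimes R_\lambda,\qquad
\cB(\infty)\hookrightarrow\cB(\infty)\otimes\widetilde{\cB}_i,
\]
and the second one is $b\mapsto(\tilde e_i^\ast)^{a}b\otimes(a)_i$ with $a=\varepsilon_i^\ast(b)$; see \cite[Sect.\ 3]{Nak} and \cite[Theorem 2.2.1]{Kas3}. Composing them, we obtain a strict embedding
\begin{equation}\label{eq:embedding}
\cB(\lambda)\hookrightarrow\cB(\infty)\otimes\widetilde{\cB}_{i_1}\otimes\cdots\otimes\widetilde{\cB}_{i_N}\otimes R_\lambda.
\end{equation}
We identify $\ba\in\Z^N$ with $b_\infty\otimes(a_1)_{i_1}\otimes\cdots\otimes(a_N)_{i_N}\otimes r_\lambda$, and denote by $K_\bi(\lambda)$ the set of those $\ba$ which lie in the image of \eqref{eq:embedding}. Define $\mm(\lambda)\in\Z_{\ge0}^N$ by $m(\lambda)_k\coloneqq\langle\lambda,h_{i_k}\rangle$ if $k^+=N+1$, and $m(\lambda)_k\coloneqq0$ otherwise. Then $\cL_{\mm(\lambda)}$ is the pullback of the line bundle of weight $\lambda$ on the flag variety. We recall the argument of \cite[Sect.\ 4]{FN} in the form that we need.

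\begin{prop}\label{p:FN}
For every word $\bi$ and every $\lambda\in P_+$, we have $K_\bi(\lambda)\subset S_\bi(\mm(\lambda))$.
\end{prop}

\begin{proof}
Let $\{G(b)\mid b\in\cB(\infty)\}$ be the upper global basis at $q=1$, viewed in the graded dual of $U(\mathfrak{n}^-)$. By \cite{Kas2, Kas3}, for $X\in U(\mathfrak{n}^-)$ we have
\[
G(b)(Xf_i^a/a!)=
\begin{cases}
G((\tilde e_i^\ast)^ab)(X)&\text{if }a=\varepsilon_i^\ast(b),\\
0&\text{if }a>\varepsilon_i^\ast(b).
\end{cases}
\]
Suppose that $\ba\in K_\bi(\lambda)$ comes from $b\otimes r_\lambda$. Applying this formula for $i=i_N,\ldots,i_1$ in turn, we arrive at $G(b_\infty)(1)=1$. Hence $\nu(G(b)(u_1\cdots u_N))=\ba$. Since $b$ comes from $\cB(\lambda)$, there is $\xi\in V(\lambda)^\ast$ with $G(b)(X)=\xi(Xv_\lambda)$ by \cite{Kas1}. Therefore $G(b)(u_1\cdots u_N)$ is a section of $\cL_{\mm(\lambda)}$.
\end{proof}

Finally, we express the Kashiwara operators in terms of $x_k$ and $y_k$. Let $k_1<\cdots<k_d$ be the $i$-positions, where $d\ge1$. For any $(\mm,\ba)$, we set
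\begin{equation}\label{eq:sigma}
\sigma_0\coloneqq0,\qquad\sigma_s\coloneqq\sigma_{s-1}-x_{k_s}\quad(1\le s\le d),\qquad\sigma_{d+1}\coloneqq\sigma_d-y_{k_d}.
\end{equation}
Then $\sigma_{d+1}=-\langle\wt(\ba),h_i\rangle$, where $\wt(\ba)\coloneqq\sum_k(m_k\varpi_{i_k}-a_k\alpha_{i_k})$. If $\mm=\mm(\lambda)$, then $\sigma_s=a_{k_s}+\sum_{l<k_s}c_{i,i_l}a_l$ for $1\le s\le d$. In this case, the tensor product rule says that $\tilde e_i$ acts at the first index $s$ maximizing $\sigma_s$, and $\tilde f_i$ at the last one. Here $s=0$ stands for the factor $b_\infty$, and $s=d+1$ for the factor $r_\lambda$.

\section{Main result}

\subsection{Statement of the main result}

\begin{thm}\label{t:classification}
For a word $\bi\in I^N$, the following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] The word $\bi$ is admissible.
\item[{\rm (b)}] $S_\bi(\mm+\nn)=S_\bi(\mm)+S_\bi(\nn)$ for all $\mm,\nn\in\Z_{\ge0}^N$.
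\item[{\rm (c)}] $\Delta_\bi(\mm+\nn)=\Delta_\bi(\mm)+\Delta_\bi(\nn)$ for all $\mm,\nn\in\Z_{\ge0}^N$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:structure}
Let $\bi$ be admissible and $\mm\in\Z_{\ge0}^N$.
\begin{enumerate}
\item[{\rm (1)}] $\Delta_\bi(\mm)=\Conv(P_\bi(\mm))$, and $S_\bi(\mm)=P_\bi(\mm)=\Delta_\bi(\mm)\cap\Z^N$.
\item[{\rm (2)}] $\Delta_\bi(\mm)=D_1^\mm\cdots D_N^\mm(\{0\})$.
\end{enumerate}
\end{thm}

\subsection{Stable sets}

Fix $\mm\in\Z_{\ge0}^N$. At a point $\ba\in\Z^N$, we allow two kinds of moves:
\begin{itemize}
\item the \emph{raising} $\ba\mapsto\ba+\be_k$, if $y_k(\mm,\ba)>0$;
\item the \emph{lowering} $\ba\mapsto\ba-\be_k$, if $x_k(\mm,\ba)<0$.
\end{itemize}
In contrast to the Kashiwara operators, each move is governed by the sign of a single linear function. This is what makes the moves compatible with sums.

\begin{defi}
Let $J\subset I$. A set $Q\subset\Z_{\ge0}^N$ is \emph{$J$-stable} (for $\mm$) if it is closed under raisings and lowerings at $J$-positions, and $y_k\ge0$ on $Q$ for each $J$-position $k$ with $k^+=N+1$. A point is \emph{$J$-dominant} if $x_k\ge0$ and $y_k\ge0$ at this point for all $J$-positions $k$. We denote by $R_J(\bb)$ the set of points obtained from $\bb$ by a possibly empty sequence of raisings at $J$-positions.
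\end{defi}

\begin{lem}\label{l:descent}
Let $Q^s$ be $J$-stable for $\mm^s$, where $1\le s\le r$, and put $\mm\coloneqq\sum_s\mm^s$.
\begin{enumerate}
\item[{\rm (1)}] The set $\sum_sQ^s$ is $J$-stable for $\mm$.
\item[{\rm (2)}] Let $\ba=\sum_s\ba^s$ with $\ba^s\in Q^s$, and assume that some $\ba^s$ is not $J$-dominant for $\mm^s$. Then there are an index $s$ and a $J$-position $l$ such that $\ba^s-\be_l\in Q^s$ and $y_l(\mm,\ba-\be_l)>0$.
\item[{\rm (3)}] Every $J$-stable set is the union of the sets $R_J(\bb)$ over its $J$-dominant points $\bb$.
\end{enumerate}
\end{lem}

\begin{proof}
If a linear function is positive (resp., negative) at a sum, then it is so at one of the summands. This gives (1).

For (2), each $y_k$ is either $x_{k^+}$ or nonnegative by stability. Hence there is a largest $J$-position $l$ such that $x_l(\mm^s,\ba^s)<0$ for some $s$. For this $s$, we have $\ba^s-\be_l\in Q^s$. By the maximality of $l$, the function $y_l$ is nonnegative at every summand. Thus $y_l(\mm,\ba-\be_l)=y_l(\mm,\ba)+1>0$.

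Part (3) follows by applying (2) repeatedly with $r=1$.
\end{proof}

The next lemma contains the only computation which involves the values of the Cartan entries.

\begin{lem}\label{l:rank two}
Let $J\subset I$ have at most two elements. If $J=\{i,j\}$ with $c_{i,j}<0$, assume that the $\{i,j\}$-subword is an initial segment of $(i,\ldots,i,j,i,j,i,\ldots)$. Let $\bb\in\Z_{\ge0}^N$ be $J$-dominant. Then $R_J(\bb)$ is $J$-stable. If $J=\{i\}$, then
\begin{equation}\label{eq:box}
R_i(\bb)=\Big\{\bb+\sum_{i_l=i}s_l\be_l\ \Big|\ s_l\in\Z,\ 0\le s_l\le y_l(\mm,\bb)\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Put $n_k\coloneqq y_k(\mm,\bb)\ge0$ for the $J$-positions $k$. If $\bd$ is supported on $J$-positions, then
\[
y_k(\mm,\bb+\bd)=y_k(\nn,\bd),\qquad x_k(\mm,\bb+\bd)\ge x_k(\nn,\bd)
\]
for all $J$-positions $k$, and the right-hand sides can be computed in the subword with letters in $J$. Hence we may assume that all letters of $\bi$ lie in $J$, that $\bb=0$, and that $\mm=\nn$.

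We will construct, for each $k$, a set $\Lambda_k\ni0$ which is $J$-stable for $\be_k$ and is supported on the positions $1,\ldots,k$. Let us see why this suffices. If $0\ne\bd\in\Lambda_k$ and $l$ is the first index with $d_l>0$, then $x_l(\be_k,\bd)=-d_l<0$. So $0$ is the only $J$-dominant point of $\Lambda_k$. Let $\Lambda$ be the Minkowski sum of $n_k$ copies of $\Lambda_k$ over all $k$. By Lemma \ref{l:descent} (1), it is $J$-stable for $\nn$, and so it contains $R_J(0)$. Repeated use of Lemma \ref{l:descent} (2) gives the reverse inclusion. Thus $R_J(0)=\Lambda$ is $J$-stable.

If $c_{i_l,i_k}<0$ holds for no $l<k$, then $\Lambda_k\coloneqq\{0,\be_k\}$ has the required properties. This proves \eqref{eq:box}.

In the remaining case, we have $J=\{i,j\}$ with $c_{i,j}<0$, the word begins with exactly $r\ge1$ copies of $i$, and $k>r$. We consider only points supported on the positions $r,\ldots,k$, where the letters alternate. Put $n\coloneqq k-r+1$, and write $z_s\coloneqq d_{k+1-s}$ for $1\le s\le n$ and $z_s\coloneqq0$ for all other $s$. Let $(\gamma_s)$ be the $2$-periodic sequence with $\gamma_1=-c_{i_k,i_{k-1}}$ and $\gamma_2=-c_{i_{k-1},i_k}$, and set
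\[
Y_s\coloneqq\delta_{s,1}+\gamma_sz_{s-1}-z_s-z_{s-2}.
\]
For $1\le s\le n$, we have $y_{k+1-s}=Y_s$ and $x_{k+1-s}=Y_{s+2}$. At positions $l<r$, we have $y_l\le0$ and $x_l=0$. At positions $l>k$, we have $y_l=0$ and $x_l\in\{Y_1,Y_2,0\}$. If $l^+=N+1$, then $y_l\in\{Y_1,Y_2,0\}$.

Define $p_0\coloneqq0$, $p_1\coloneqq1$, and $p_s\coloneqq\gamma_sp_{s-1}-p_{s-2}$. If $\gamma_1\gamma_2\ge4$, then induction gives $p_s\ge\gamma_sp_{s-1}/2>0$ for $s\ge2$. Otherwise, the sequence $p_1,p_2,\ldots$ begins with one of
\[
(1,1,0),\quad(1,1,1,0),\quad(1,2,1,0),\quad(1,1,2,1,1,0),\quad(1,3,2,3,1,0).
\]
Let $h\le n$ be maximal such that $p_1,\ldots,p_h>0$. Then $h\ge2$ and $p_{h+1}\ge0$, and $p_{h+1}=0$ if $h<n$. We let $\Lambda_k$ be the set of integer points satisfying
\[
1\ge\frac{z_1}{p_1}\ge\frac{z_2}{p_2}\ge\cdots\ge\frac{z_h}{p_h}\ge0,\qquad z_s=0\ \text{for }s>h.
\]
On $\Lambda_k$, we have $Y_1,Y_2\ge0$, so no move is possible outside the positions $r,\ldots,k$. For $2\le s\le h+1$, the recursion for $p_s$ gives
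\begin{equation}\label{eq:lecture}
\gamma_sz_{s-1}-z_{s-2}\le\frac{p_s}{p_{s-1}}z_{s-1},\qquad
\gamma_sz_{s-1}-z_s\ge\frac{p_{s-2}}{p_{s-1}}z_{s-1}.
\end{equation}

Suppose that $Y_s>0$ with $1\le s\le n$. If $s=1$, then $z_1=0$. If $s\ge2$, then $z_{s-1}>0$, so $s\le h+1$. The first inequality in \eqref{eq:lecture} then yields $z_s+1\le p_sz_{s-1}/p_{s-1}$, which also forces $s\le h$. In both cases, increasing $z_s$ by $1$ keeps the point in $\Lambda_k$.

Suppose that $Y_{s+2}<0$ with $1\le s\le n$. If $s<h$, the second inequality in \eqref{eq:lecture}, applied with $s+2$, yields $z_s-1\ge p_sz_{s+1}/p_{s+1}$. If $s\ge h$, then $Y_{s+2}=-z_s$, so $s=h$ and $z_h>0$. In both cases, decreasing $z_s$ by $1$ keeps the point in $\Lambda_k$. Hence $\Lambda_k$ is $J$-stable.
\end{proof}

\begin{prop}\label{p:stable}
Let $\bi$ be admissible. Then $P_\bi(\mm)$ is $j$-stable for every letter $j$ which is tame in $\bi$. Moreover,
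\begin{equation}\label{eq:face}
P_\bi(\mm)\cap\{a_1=0\}=P_{\bi'}(\mm').
\end{equation}
\end{prop}

\begin{proof}
We use induction on $N$; the empty word is trivial. Write $i\coloneqq i_1$, $P\coloneqq P_\bi(\mm)$, and $P'\coloneqq P_{\bi'}(\mm')$. Let $j$ be tame in $\bi$, where $j=i$ is allowed, and put $J\coloneqq\{i,j\}$. Both $i$ and $j$ are tame in $\bi$ and in $\bi'$, so $P'$ is $J$-stable with respect to the word $\bi'$.

If $\bb\in P'$ is $J$-dominant for $\bi'$, then it is $J$-dominant for $\bi$. Indeed, $x_1=-b_1=0$, and the only other new condition is $y_1\ge0$. If $1^+\le N$, then $y_1$ is the sum of $m_1$ and the function $x_{1^+}$ of the word $\bi'$. If $1^+=N+1$, then $y_1\ge m_1$.

By \eqref{eq:recursion} and \eqref{eq:box}, we have
\begin{equation}\label{eq:union}
P=\bigcup_{\bb\in P';\ \bb\ \text{is}\ i\text{-dominant for}\ \bi}R_i(\bb).
\end{equation}
The preceding paragraph with $j=i$ and Lemma \ref{l:descent} (3) show that $P'\subset P$. Conversely, a point of $R_i(\bb)$ whose first coordinate is $0$ is reached without raising at position $1$, so it lies in $P'$. This proves \eqref{eq:face}.

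Now take $\ba\in P$. By \eqref{eq:union}, followed by Lemma \ref{l:descent} (3) for $P'$, there is a $J$-dominant point $\bb\in P'$ with $\ba\in R_J(\bb)$. If $c_{i,j}<0$, then the $\{i,j\}$-subword of $\bi$ starts with $i$ and contains neither $j,i,i$ nor $i,j,j$. Hence Lemma \ref{l:rank two} applies, and $R_J(\bb)$ is $J$-stable.

We claim that $R_J(\bb)\subset P$. By Lemma \ref{l:descent} (3), each of its points lies in $R_i(\bd)$ for some $i$-dominant point $\bd\in R_J(\bb)$. Since $x_1=-d_1\ge0$, we have $d_1=0$. So $\bd$ is reached from $\bb$ without raising at position $1$, and therefore $\bd\in P'$. The claim now follows from \eqref{eq:union}. Thus $P$ is a union of $J$-stable sets, and is itself $J$-stable.
\end{proof}

\subsection{Proof of Theorem \ref{t:structure}}

In this subsection, $\bi$ is admissible and $i\coloneqq i_1$. By Proposition \ref{p:stable}, all the sets $P_\bi(\mm)$ are $i$-stable. A point with $a_1>0$ is never $i$-dominant, because $x_1=-a_1$. We write $|\ba|\coloneqq\sum_ka_k$.

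\begin{lem}\label{l:additive}
Let $\mm,\nn\in\Z_{\ge0}^N$.
\begin{enumerate}
\item[{\rm (1)}] $P_\bi(\mm+\nn)=P_\bi(\mm)+P_\bi(\nn)$.
\item[{\rm (2)}] If $\ba\in\Z^N$ and $n\ba\in P_\bi(n\mm)$ for some $n\ge1$, then $\ba\in P_\bi(\mm)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $N$. Both sides of (1) are $i$-stable for $\mm+\nn$, by Lemma \ref{l:descent} (1). By \eqref{eq:face} and induction, they have the same points with $a_1=0$, and hence the same $i$-dominant points. They coincide by Lemma \ref{l:descent} (3).

For (2), we use a second induction on $|\ba|$. If $a_1=0$, we apply \eqref{eq:face}. Otherwise, let $l$ be the largest $i$-position with $x_l(\mm,\ba)<0$. Then $y_l(\mm,\ba)\ge0$, by the maximality of $l$ and the stability of $P_\bi(n\mm)$. Since $x_l(n\mm,n\ba)\le-n$, we can lower $n\ba$ at $l$ as many as $n$ times, so $n(\ba-\be_l)\in P_\bi(n\mm)$. By induction, $\ba-\be_l\in P_\bi(\mm)$. As $y_l(\mm,\ba-\be_l)>0$, we conclude that $\ba\in P_\bi(\mm)$.
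\end{proof}

For $\ba\in P_\bi(\mm)$, consider the numbers \eqref{eq:sigma} for the letter $i$. If the first index maximizing $\sigma_s$ is $s\ne0$, we set $\tilde e\ba\coloneqq\ba-\be_{k_s}$. If the last such index is $s\ne d+1$, we set $\tilde f\ba\coloneqq\ba+\be_{k_s}$. Since $\sigma_1=a_1\ge\sigma_0$ and $\sigma_d\ge\sigma_{d+1}$, we have $1\le s\le d$ in both cases. By \eqref{eq:sigma}, the operator $\tilde e$ is a lowering and $\tilde f$ is a raising. Hence both preserve $P_\bi(\mm)$ wherever they are defined.

\begin{lem}\label{l:count}
We have $|P_\bi(\mm)|=\chi(Z_\bi,\cL_\mm)$.
\end{lem}

\begin{proof}
This is the string argument of \cite{Kas3}. Adding $\be_{k_s}$ increases $\sigma_s$ by $1$, increases all later $\sigma$'s by $2$, and leaves the earlier ones unchanged. Hence $\tilde e$ and $\tilde f$ are mutually inverse, and $\tilde f$ increases $\max_s\sigma_s$ by $1$. So $P_\bi(\mm)$ is a disjoint union of strings $T=\{\bb,\tilde f\bb,\ldots,\tilde f^n\bb\}$. At the first point of $T$ the maximum is $0$, and at the last point it equals $\sigma_{d+1}$. This gives $b_1=0$ and $n=\langle\wt(\bb),h_i\rangle$.

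Along $T$, the index $s$ at which $\tilde f$ acts is weakly increasing. Therefore $T\cap\{a_1=0\}$ is either $T$ or $\{\bb\}$. Writing $\ch T\coloneqq\sum_{\ba\in T}e^{\wt(\ba)}$, we obtain $\ch T=\pi_i(\ch(T\cap\{a_1=0\}))$ in both cases. By \eqref{eq:face}, it follows that
\[
\ch P_\bi(\mm)=\pi_i\big(e^{m_1\varpi_i}\ch P_{\bi'}(\mm')\big).
\]
The lemma follows by induction and Proposition \ref{p:standard} (1).
\end{proof}

\begin{lem}\label{l:inclusion}
We have $P_\bi(\mm(\lambda))\subset K_\bi(\lambda)$ for all $\lambda\in P_+$, and $P_\bi(\mm)\subset S_\bi(\mm)$ for all $\mm\in\Z_{\ge0}^N$.
\end{lem}

\begin{proof}
We prove the first inclusion by induction on $|\ba|$; the point $0$ corresponds to the highest element of $\cB(\lambda)$. Let $0\ne\ba\in P_\bi(\mm(\lambda))$, and let $l$ be the first index with $a_l>0$. By \eqref{eq:face}, we can apply to $\ba$ the operator $\tilde e$ of the admissible word $(i_l,\ldots,i_N)$, and $\tilde e\ba\in P_\bi(\mm(\lambda))$. Passing from this word to $\bi$ only inserts zeros at the beginning of the sequence \eqref{eq:sigma} for the letter $i_l$, whose maximum is at least $a_l>0$. Hence $\tilde e\ba=\tilde e_{i_l}\ba$ in the target of \eqref{eq:embedding}. This point lies in $K_\bi(\lambda)$ by induction. Since the embedding is strict, $\ba=\tilde f_{i_l}\tilde e_{i_l}\ba$ lies in $K_\bi(\lambda)$ as well.

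The function $y_l(\be_k,\cdot)$ with $l>k$ vanishes at points supported on $1,\ldots,k$. So $P_\bi(\be_k)$ is the set $P_{(i_1,\ldots,i_k)}(\be_k)$, extended by zeros. The first inclusion and Proposition \ref{p:FN}, applied to the word $(i_1,\ldots,i_k)$ and the weight $\varpi_{i_k}$, give $P_\bi(\be_k)\subset S_\bi(\be_k)$. The second inclusion now follows from Lemma \ref{l:additive} (1).
\end{proof}

We can now prove Theorem \ref{t:structure}. By Lemma \ref{l:additive} (1), the set
\[
\Gamma_\bi\coloneqq\{(\mm,\ba)\mid\mm\in\Z_{\ge0}^N,\ \ba\in P_\bi(\mm)\}
\]
is a monoid generated by its finitely many elements with $\mm\in\{\be_1,\ldots,\be_N\}$. Let $\mathcal{C}_\bi\subset\R^{2N}$ be the rational polyhedral cone which it spans. Lemma \ref{l:additive} (2) says that $\Gamma_\bi=\mathcal{C}_\bi\cap\Z^{2N}$. The fiber of $\mathcal{C}_\bi$ over $\mm\in\Z_{\ge0}^N$ is $\sum_km_k\Conv(P_\bi(\be_k))=\Conv(P_\bi(\mm))$.

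Let $\ba\in S_\bi(\mm)$. Suppose first that all $m_k$ are positive. By Serre vanishing and Lemmas \ref{l:count} and \ref{l:inclusion}, we have $S_\bi(n\mm)=P_\bi(n\mm)$ for $n\gg0$. Since $n\ba\in S_\bi(n\mm)$, it follows that $(\mm,\ba)\in\mathcal{C}_\bi$. For arbitrary $\mm$, put ${\bf 1}\coloneqq(1,\ldots,1)$. Then $n\ba\in S_\bi(n\mm+{\bf 1})$, so $(\mm+\frac1n{\bf 1},\ba)\in\mathcal{C}_\bi$ for all $n\ge1$. As $\mathcal{C}_\bi$ is closed, we again have $(\mm,\ba)\in\mathcal{C}_\bi$. Therefore $S_\bi(\mm)=P_\bi(\mm)$ for all $\mm$, and $\Delta_\bi(\mm)$ is the fiber of $\mathcal{C}_\bi$ over $\mm$. This proves part (1).

For part (2), it suffices by induction to show that $\Delta_\bi(\mm)=D_1^\mm(\Delta_{\bi'}(\mm'))$. The right-hand side is convex and contains $P_\bi(\mm)$ by \eqref{eq:recursion}, so it contains $\Delta_\bi(\mm)$. Conversely, it is the convex hull of points $\bb+\sum_ls_l\be_l$ with $\bb$ and $s_l$ rational. For such a point, choose a common denominator $n$. Then $n\bb\in P_{\bi'}(n\mm')$ by part (1), and so $n(\bb+\sum_ls_l\be_l)\in P_\bi(n\mm)$ by \eqref{eq:recursion}. This proves part (2). \qed

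\subsection{Proof of Theorem \ref{t:classification}}

Condition (a) implies (b) and (c), by Theorem \ref{t:structure} (1) and Lemma \ref{l:additive} (1).

Suppose that $\bi$ is not admissible, and fix an occurrence of the pattern $i,j,\ldots,j,i,i$. Let $p<k<l$ be the positions of its three letters $i$, and $q$ the position of its last letter $j$. Put $\gamma\coloneqq-c_{i,j}\ge1$, and
\[
\ba\coloneqq\gamma\be_p+\be_q+\be_l.
\]
We show that $\ba\in S_\bi(\be_k+\be_l)$ and $\ba\notin\Delta_\bi(\be_k)+\Delta_\bi(\be_l)$. This disproves both (b) and (c).

Write $v\coloneqq v_{\varpi_i}$ and $X_s\coloneqq\sum_{r\le s;\ i_r=i}t_r$. We have $f_jv=0$ and $f_i^2v=0$. The nonzero vector $f_jf_iv$ is a highest weight vector of weight $\gamma-1$ for the $\mathfrak{sl}_2$-subalgebra attached to $i$, so $f_i^{\gamma-1}f_jf_iv\ne0$. In $u_1\cdots u_sv$, the coefficient of $f_iv$ is $X_s$, and the coefficient of $f_i^{\gamma-1}f_jf_iv/(\gamma-1)!$ is
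\[
F_s\coloneqq\sum_{r\le s;\ i_r=j}t_rX_r^{\gamma-1}(X_s-X_r).
\]
For $s\in\{k,l\}$, the polynomials $X_s$ and $F_s$ are thus sections of $\cL_s$. The last $j$-position before $l$ is $q$, and $X_l-X_k=t_l$. Hence
\[
X_kF_l-X_lF_k=t_l\sum_{r\le q;\ i_r=j}t_rX_r^{\gamma}.
\]
The largest monomial of this section of $\cL_k\otimes\cL_l$ is $t_p^\gamma t_qt_l$. Therefore $\ba\in S_\bi(\be_k+\be_l)$.

We need two constraints on the polytopes of the summands. Let $s\in\{k,l\}$ and $\bb\in S_\bi(n\be_s)$. By Proposition \ref{p:standard} (2), we have $\bb=\nu(F)$ with $F=\xi(u_1\cdots u_sv_{n\varpi_i})$. Then $f_{i_1}^{b_1}\cdots f_{i_s}^{b_s}v_{n\varpi_i}\ne0$, so $n\varpi_i-\sum_{r'\ge r}b_{r'}\alpha_{i_{r'}}$ is a weight of $V(n\varpi_i)$ for each $r$. Dividing by $n$ and taking limits, we see that every $\bb\in\Delta_\bi(\be_s)$ satisfies
\begin{equation}\label{eq:weights}
\varpi_i-w\Big(\varpi_i-\sum_{r'\ge r}b_{r'}\alpha_{i_{r'}}\Big)\in\sum_{i'\in I}\R_{\ge0}\alpha_{i'}
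\end{equation}
for all $r$ and all elements $w$ of the Weyl group.

For the second constraint, take $s=k$, and substitute $t_k=t-t_p$ in $F$. If $t$ takes the place of $t_k$ in the order $\succ$, this does not change the exponent of the largest monomial. We have
\[
u_p\cdots u_k=\Big(\prod_{p<r<k}\exp\big(t_r\,e^{t_p\operatorname{ad}f_i}f_{i_r}\big)\Big)\exp(tf_i).
\]
Here $i_r\ne i$ for $p<r<k$. By the Serre relations, $e^{t_p\operatorname{ad}f_i}f_{i_r}$ has degree at most $-c_{i,i_r}$ in $t_p$. Consequently, every $\bb\in\Delta_\bi(\be_k)$ satisfies
\begin{equation}\label{eq:serre}
b_p\le-\sum_{p<r<k}c_{i,i_r}b_r.
\end{equation}

Now assume that $\ba=\bb+\bd$ with $\bb\in\Delta_\bi(\be_k)$ and $\bd\in\Delta_\bi(\be_l)$. All coordinates are nonnegative and $b_l=0$, so $\bb$ is supported on $\{p,q\}$. Since $s_j(\varpi_i-b_q\alpha_j)=\varpi_i+b_q\alpha_j$, condition \eqref{eq:weights} with $r=q$ gives $b_q=0$. Then \eqref{eq:serre} gives $b_p=0$. Hence $\ba=\bd\in\Delta_\bi(\be_l)$. However,
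\[
s_js_i\big(\varpi_i-(\gamma+1)\alpha_i-\alpha_j\big)=s_j(\varpi_i-\alpha_j)=\varpi_i+\alpha_j,
\]
which contradicts \eqref{eq:weights} with $r=1$. \qed

\subsection{Immediate consequences}

\begin{cor}\label{c:IDP}
Let $\bi$ be admissible.
\begin{enumerate}
\item[{\rm (1)}] Every lattice point of $n\Delta_\bi(\mm)$ is a sum of $n$ lattice points of $\Delta_\bi(\mm)$.
\item[{\rm (2)}] The polytopes $\Delta_\bi(\mm)$ with $\mm\in\Z_{>0}^N$ all have the same normal fan.
\item[{\rm (3)}] We have $K_\bi(\lambda)=P_\bi(\mm(\lambda))$ for all $\lambda\in P_+$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) combines Theorem \ref{t:classification} with Theorem \ref{t:structure} (1). Part (2) holds because $\Delta_\bi(\mm)=\sum_km_k\Delta_\bi(\be_k)$. For (3), Lemma \ref{l:inclusion} and Proposition \ref{p:FN} give $P_\bi(\mm(\lambda))\subset K_\bi(\lambda)\subset S_\bi(\mm(\lambda))$, and the outer sets are equal.
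\end{proof}

\section{Crystal structures}

Let $\bj=(\ldots,j_2,j_1)$ be a sequence in which every element of $I$ occurs infinitely often, and put $\bj_N\coloneqq(j_N,\ldots,j_1)$. The sets $K_{\bj_N}(\lambda)$, extended by zeros on the left, increase with $N$. Their union is the \emph{polyhedral realization} $\Psi_\bj(\cB(\lambda))\subset\Z^\infty$ of \cite{Nak}. Recall that $\bj$ is adapted if its $\{i,j\}$-subsequence alternates whenever $c_{i,j}<0$.

Since every letter recurs arbitrarily far to the left, two equal consecutive entries in such a subsequence always produce the forbidden pattern. So $\bj$ is adapted if and only if all the words $\bj_N$ are admissible. Theorem \ref{t:classification} thus characterizes the adapted sequences geometrically: they are those for which additivity holds on every $Z_{\bj_N}$.

\begin{thm}\label{t:crystal}
Let $\bj$ be adapted.
\begin{enumerate}
\item[{\rm (1)}] For all $\lambda,\mu\in P_+$, we have $\Psi_\bj(\cB(\lambda+\mu))=\Psi_\bj(\cB(\lambda))+\Psi_\bj(\cB(\mu))$.
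\item[{\rm (2)}] For each $i\in I$, the set $\Psi_\bj(\cB(\lambda))$ is a union of boxes of the form \eqref{eq:box}. Under $\tilde e_i$ and $\tilde f_i$, each of these boxes is the tensor product of the irreducible $\mathfrak{sl}_2$-crystals whose highest weights are its side lengths.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Corollary \ref{c:IDP} (3) and Lemma \ref{l:additive} (1), applied to each $\bj_N$.

For (2), apply \eqref{eq:union} to the words $\bj_N$ with $j_N=i$. Let $R_i(\bb)$ be one of the boxes, and put $n_s\coloneqq y_{k_s}(\mm(\lambda),\bb)$. At the point $\bb+\sum_sz_s\be_{k_s}$, formula \eqref{eq:sigma} becomes
\[
\sigma_s=z_s-\sum_{r<s}(n_r-2z_r)\quad(1\le s\le d),\qquad\sigma_{d+1}=-\sum_{r\le d}(n_r-2z_r).
\]
This is the tensor product rule for factors with $\varepsilon=z_s$ and weight $n_s-2z_s$.
\end{proof}

For a parapolytope, each slice in the directions of the $i$-positions is a single box, and (2) reduces to the description in \cite[Sect.\ 5]{Fuj}. In general, a slice is covered by several boxes, which may overlap.

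\section{Geometric applications}

We first determine the relations of the monoid $\Gamma_\bi$. Fix indices $q_1,\ldots,q_n\in\{1,\ldots,N\}$, and put $\mm\coloneqq\sum_s\be_{q_s}$. A \emph{decomposition} of $\ba\in P_\bi(\mm)$ is a tuple $(\ba^1,\ldots,\ba^n)$ with sum $\ba$ such that $\ba^s\in P_\bi(\be_{q_s})$. Two decompositions of $\ba$ are \emph{adjacent} if they differ in at most two entries.

\begin{prop}\label{p:quadratic}
If $\bi$ is admissible, then any two decompositions of $\ba$ are joined by a chain of adjacent decompositions.
\end{prop}

\begin{proof}
We use induction on $N$ and then on $|\ba|$. If $a_1=0$, we pass to $\bi'$ by \eqref{eq:face}; the entries with $q_s=1$ are then zero. Assume that $a_1>0$, and let $l$ be the largest $i_1$-position with $x_l(\mm,\ba)<0$. Then $\ba-\be_l\in P_\bi(\mm)$ and $y_l(\mm,\ba-\be_l)>0$.

By a \emph{lift} of a decomposition of $\ba-\be_l$, we mean a decomposition of $\ba$ obtained from it by adding $\be_l$ to one entry. Every decomposition of $\ba-\be_l$ has a lift, since one of its entries has $y_l>0$. Any two of its lifts are adjacent. Every decomposition of $\ba$ is a lift, since one of its entries has $x_l<0$.

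By induction, it remains to show that adjacent decompositions of $\ba-\be_l$ have adjacent lifts. Suppose that they agree outside two entries $s$ and $s'$. If some other entry has $y_l>0$, we raise that entry in both. Otherwise, $y_l$ is positive at the sum of the entries $s$ and $s'$. Then each of the two decompositions has a lift which changes only one of these entries. In both cases, the lifts are adjacent.
\end{proof}

\begin{thm}\label{t:degeneration}
Let $\bi$ be admissible, and put $A_\bi\coloneqq\bigoplus_{\mm\in\Z_{\ge0}^N}H^0(Z_\bi,\cL_\mm)$.
\begin{enumerate}
\item[{\rm (1)}] The algebras $A_\bi$ and $\C[\Gamma_\bi]$ are generated in the degrees $\be_1,\ldots,\be_N$, with quadratic relations.
\item[{\rm (2)}] Inside $\prod_k\mathbb{P}(H^0(Z_\bi,\cL_k)^\ast)$, the variety $Z_\bi$ degenerates flatly to the toric variety of the lattice polytope $\Delta_\bi({\bf 1})$. The multihomogeneous coordinate ring of the limit is the normal ring $\C[\Gamma_\bi]$. Every $\cL_\mm$ extends over the family, and its limit is the line bundle with polytope $\Delta_\bi(\mm)$.
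\end{enumerate}
\end{thm}

\begin{proof}
We regard $A_\bi$ as a subalgebra of a polynomial ring, by adjoining $N$ variables which record $\mm$. For each $k$ and each $\ba\in P_\bi(\be_k)$, choose a section of $\cL_k$ whose largest term is $t^\ba$. By Theorem \ref{t:structure} (1), the initial algebra of $A_\bi$ is $\C[\Gamma_\bi]$. By Lemma \ref{l:additive} (1), it is generated by the largest terms of the chosen sections. Thus these sections form a SAGBI basis.

By \cite[Chapter 11]{Stu} (see also \cite{And}), they generate $A_\bi$, and the toric ideal of $\Gamma_\bi$ is an initial ideal of their ideal of relations. The toric ideal is generated by quadrics by Proposition \ref{p:quadratic}, and these lift to generators of the ideal of relations. This proves (1), and gives the flat family in (2). The ring $\C[\Gamma_\bi]$ is normal because $\Gamma_\bi=\mathcal{C}_\bi\cap\Z^{2N}$. The bundle $\cL_\mm$ is the restriction of $\mathcal{O}(m_1,\ldots,m_N)$, and so it extends as stated.
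\end{proof}

If $\bi$ is a reduced word for $w$, then $H^0(Z_\bi,\cL_{\mm(\lambda)})$ is the space of sections of the line bundle of weight $\lambda$ on the Schubert variety $X_w$; see \cite[Sect.\ 8.2]{Kum}. Repeating the proof above with only the indices $k$ such that $k^+=N+1$, we obtain the following.

\begin{cor}
Suppose that $w$ has an admissible reduced word $\bi$. Then $X_w$ degenerates, in its multiprojective embedding by the fundamental weights, to a projectively normal toric variety whose ideal is generated by quadrics. For each $\lambda\in P_+$, the line bundle of weight $\lambda$ extends over the family, and its limit has the lattice polytope $\Delta_\bi(\mm(\lambda))$.
\end{cor}

In finite type, this applies to the bipartite word in Example 3 (ii). The two conditions of Alexeev and Brion recalled in \cite[Sect.\ 1]{Fuj} are then satisfied, so the toric limit of the full flag variety is Gorenstein Fano.

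\end{document}
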